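\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\QI}{\mathrm{QI}}
\newcommand{\gen}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\title[Failure of rigidity in genus 4]
{The mapping class group of the closed non-orientable surface of genus 4 is not rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that the mapping class group of the closed non-orientable surface of
genus $4$ is the amalgamated product of the centralizer of an involution and the
stabilizer of a curve. We deduce that the rigidity theorems of
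Behrstock--Kleiner--Minsky--Mosher, Hamenst\"adt and Kida fail for this group.
Its quasi-isometry group is uncountable, it is a cocompact lattice in a locally
compact group which is not compact-by-discrete, and it is orbit equivalent to
continuum many virtually distinct groups. It is not determined by its von Neumann
algebra either. We also embed a subgroup of finite index in the pure braid group
on $7$ strands.
\end{abstract}

\maketitle

\section{Introduction}
Generators for the mapping class group $\M(N_g)$ of the closed non-orientable
surface of genus $g$ were found by Lickorish \cite{L} and Chillingworth \cite{C}.
The group is finite for $g\le2$, and Birman and Chillingworth \cite{BC} showed
that $\M(N_3)\cong\mathrm{GL}_2(\Z)$. The next case was treated by Szepietowski
\cite{Sz}, who derived a presentation for $\M(N_4)$, with $9$ generators and $21$
families of relations, from the action on the complex of curves. Presentations in
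every genus were later given by Paris and Szepietowski \cite{PS} and by Stukow
\cite{St2}. Behind this work lies the question of what kind of groups these are,
and how far they resemble their orientable counterparts.

The mapping class group of a closed orientable surface of genus at least $2$ is
rigid in many senses. It does not split as an amalgam \cite{CV}. Each of its
quasi-isometries is at bounded distance from multiplication by an extended mapping
class \cite{BKMM,Ham}. Kida \cite{Ki} proved that every group measure equivalent
to it is virtually isomorphic to it, and that every second countable locally
compact group containing it as a lattice is compact-by-discrete. These results
rest on Ivanov's description \cite{I} of the automorphisms of the complex of
curves. That description was carried over to non-orientable surfaces by Atalan and
Korkmaz \cite{AK}, and completed by Stukow and Szepietowski \cite[Section 9]{SS}.
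For $g\ge5$, Irmak and Paris \cite{IP} proved that injective homomorphisms from
finite index subgroups of $\M(N_g)$ to $\M(N_g)$ are conjugations. One would
expect the remaining theorems to carry over as well, with $N_4$ in the role of the
orientable surface of genus $2$, which has the same Euler characteristic.

We show that for $N_4$ they are false. The group $\M(N_4)$ is an amalgam. It is
obtained from the centralizer of an involution by adjoining one Dehn twist,
subject only to the obvious relations. This twist can be inverted independently on
the different branches of the Bass--Serre tree, which yields continuum many
quasi-isometries. The cyclic group it generates can be traded for any infinite
amenable group, which yields continuum many orbit equivalent groups. Finally, it
can be replaced by a power of a twist on a sphere with eight marked points, which
embeds a finite index subgroup of $\M(N_4)$ in a braid group.

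Once the splitting is available we adapt known methods. The orbit equivalences are
built as for free products and graph products in \cite{Ga,HH}, and the embedding
uses ping-pong with annular projections as in \cite{CLM,Ko}. Our results concern
genus $4$ only. They do not settle the rigidity questions in higher genus, and we
do not decide whether every finitely generated group quasi-isometric to $\M(N_4)$
is virtually isomorphic to it.

Section \ref{preli} recalls the facts we need from \cite{Sz} and states the main
results, Theorems \ref{split}, \ref{flex} and \ref{braid}. The splitting is
established in Section \ref{s_split}. Section \ref{s_qi} deals with
quasi-isometries and lattices, and Section \ref{s_oe} with orbit equivalence and
von Neumann algebras. The embedding is constructed in Section \ref{s_braid}.

\section{\label{preli}Preliminaries}
\subsection{Basic definitions.}
Throughout, $F=N_4$ and $\M=\M(F)$ is the group of isotopy classes of
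homeomorphisms of $F$. Curves are simple, closed and unoriented, and are usually
identified with their isotopy classes. The group $\M$ embeds in the mapping class
group of the orientable double cover of $F$ \cite{BC}. Hence it is residually
finite \cite{Gr}, and the ranks of its free abelian subgroups are bounded
\cite{BLM}.

Two groups are {\it virtually isomorphic} if they have finite index subgroups
which become isomorphic after dividing by finite normal subgroups. Two countable
groups are {\it orbit equivalent} if they have essentially free measure preserving
actions on a standard probability space with the same orbits almost everywhere.
Orbit equivalent groups are measure equivalent. We write $\QI(\Gamma)$ for the
group of quasi-isometries of a finitely generated group $\Gamma$, modulo bounded
distance, and $L(\Gamma)$ for the group von Neumann algebra with its canonical
trace.

\subsection{Relations in $\M$.}
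Represent $F$ as a sphere with four crosscaps centred on the equator. The equator
defines a two-sided curve $\beta$, whose complement is a torus with two holes. Let
$b$ be the Dehn twist about $\beta$. Let $t$ be the class of the reflection in the
equatorial plane; this reflection fixes $\beta$ pointwise and has four further,
isolated, fixed points. We use the Dehn twists $a_1,\dots,a_4$ about the curves
$\alpha_1,\dots,\alpha_4$, and the crosscap transpositions $u_1,u_2,u_3$, defined
in \cite[Section 2.3]{Sz}. Apart from the relations below, we need to know only
that $\alpha_3$ is disjoint from $\beta$, and that $\alpha_3\cup\alpha_4$ cuts $F$
into two projective planes with two holes.

\begin{theorem}[{\cite[Theorem 2.1 and Remark 2.4]{Sz}}]\label{pres}
The group $\M$ is generated by $a_1,a_2,a_3,a_4,b,u_1,u_2,u_3,t$, with the
following defining relations, where $s=(a_1a_2a_3)^2$:
\[
\begin{array}{ll}
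(1)\ a_1a_3=a_3a_1; & (2)\ a_4a_3=a_3a_4;\\
(3)\ ba_i=a_ib\ \ (i=1,2,3); & (4)\ a_ia_2a_i=a_2a_ia_2\ \ (i=1,3,4);\\
(5)\ s^2=1; & (6)\ (a_4a_2a_3)^4=1;\\
(7)\ u_3a_1u_3^{-1}=a_1; & (8)\ u_3a_3u_3^{-1}=a_3^{-1};\\
(9)\ u_3a_2u_3^{-1}=a_2a_4^{-1}a_2^{-1}; & (10)\ (u_3a_4)^2=1;\\
(11)\ (u_3b)^2=1; & (12)\ u_3a_4u_3^{-1}=u_1a_4u_1^{-1};\\
(13)\ u_1u_3=u_3u_1; & (14)\ u_1^2=u_3^2;\\
(15)\ u_1=su_3s; & (16)\ u_2=(a_2a_3)^{-1}u_3^{-1}a_2a_3;\\
(17)\ t=u_3u_2u_1a_1a_2a_3; & (18)\ t^2=1;\\
(19)\ tu_3t=u_3^{-1}; & (20)\ tbt=b^{-1};\\
(21)\ ta_i=a_it\ \ (i=1,2,3). &
\end{array}
\]
\end{theorem}

Let $K$ be the stabilizer of $\beta$ in $\M$, and put
\[
w=u_1^{-1}u_3,\qquad E=\gen{a_1,a_2,a_3,w},\qquad D=\gen{b,t}.
\]
A finite presentation for $K$ on these six generators is given in
\cite[Proposition 4.4]{Sz}. Its relations are (18), (20), the relations saying
that $b$ and $t$ commute with $a_1,a_2,a_3,w$, and some relations among
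$a_1,a_2,a_3,w$ alone, one of which is $w^2=1$. Thus we have the following.

\begin{prop}\label{K}
We have $K=E\times D$, where $E$ is finitely presented and $D$ is infinite
dihedral.
\end{prop}

\subsection{Statement of the main results.}
The key element is the involution
\[
\iota=tb\in D.
\]
Note that $D=\gen{b}\rtimes\gen{\iota}$. We set $E'=E\times\gen{\iota}$; this is
the centralizer of $\iota$ in $K$.

\begin{theorem}\label{split}
Let $H$ be the centralizer of $\iota$ in $\M$. Then
\[
\M=H*_{E'}K,
\]
and $E'$ has infinite index in both factors. Equivalently,
\[
\M=\gen{H,\,b\ |\ \iota b\iota=b^{-1},\ \ eb=be\ \text{ for }e\in E}.
\]
\end{theorem}

\begin{theorem}\label{flex}
The group $\M$ has the following properties.
\begin{itemize}
\item[(a)] $\QI(\M)$ contains the direct product of infinitely many copies of
$\Z_2$. In particular it has the cardinality of the continuum.
\item[(b)] $\M$ is a cocompact lattice in a second countable, totally
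disconnected, locally compact group $G$, such that $G/N$ is non-discrete for every
compact normal subgroup $N$.
\item[(c)] $\M$ is orbit equivalent to continuum many finitely generated groups,
no two of which are virtually isomorphic.
\item[(d)] There are finitely presented groups $\Gamma$, not virtually isomorphic
to $\M$, such that $L(\Gamma)\cong L(\M)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{braid}
A finite index subgroup of $\M$ embeds in the pure braid group $P_7$. In
particular $\M$ is virtually residually torsion-free nilpotent and virtually
bi-orderable.
\end{theorem}

\begin{rem}
The splitting was suggested by the following observation, which is not used in the
proofs. The quotient of a smooth real plane quartic without real points by complex
conjugation is homeomorphic to $F$. A real line meets the quartic in two pairs of
conjugate points. So the map sending a point to the real line through it makes $F$
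a branched double cover of the dual real projective plane. Thus even a
non-hyperelliptic real curve of this type singles out an involution of $F$.
\end{rem}

\section{\label{s_split}The splitting}
Define
\[
v=u_3b,\qquad v_1=svs,\qquad v_2=(a_2a_3)^{-1}v\,a_2a_3 .
\]
By (5) and (11), the squares of these elements are trivial. In this section we
{\it define} $H$ to be $\gen{E,v,\iota}$. We shall see at the end that it is the
whole centralizer of $\iota$.

\begin{lemma}\label{ident}
The following hold in $\M$.
\begin{itemize}
\item[(i)] $\iota$ is central in $H$, and $H\cap K=E'$.
\item[(ii)] $u_3=vb^{-1}$, $u_1=v_1b^{-1}$, $u_2=bv_2$, $w=v_1v$ and
$a_4=a_2^{-1}va_2^{-1}va_2$. In particular $a_4\in H$.
\item[(iii)] The element $a_4v$ belongs to $E'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The element $\iota$ commutes with $E$ by Proposition \ref{K}. By (11), (19)
and (20),
\[
\iota v=t\,bu_3b=tu_3^{-1}=u_3t=u_3b\,tb=v\iota .
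\]
Hence $H\cap K$ lies in the centralizer $E'$ of $\iota$ in $K$. Clearly
$E'\subseteq H\cap K$.

(ii) The first three formulas follow from (15), (16) and (3). They give
$w=bv_1vb^{-1}$, and $w$ commutes with $b$, so $w=v_1v$. By (3), relation (9)
reads
\begin{equation}\label{vav}
va_2v=a_2a_4^{-1}a_2^{-1},
\end{equation}
which is the last formula.

(iii) Using (ii), then (\ref{vav}), then (4), we obtain
\[
va_4v=(va_2^{-1}v)\,a_2^{-1}(va_2v)=a_2a_4a_2^{-1}\,a_4^{-1}a_2^{-1}
=a_4^{-1}a_2a_4\,a_4^{-1}a_2^{-1}=a_4^{-1}.
\]
So $x=a_4v$ satisfies $x^2=1$. Moreover
\begin{equation}\label{ten}
(u_3a_4)^2=vb^{-1}a_4vb^{-1}a_4=v\,(b^{-1}x)^2\,v^{-1}.
\end{equation}
By (10) it follows that $xbx^{-1}=b^{-1}$. A non-trivial Dehn twist determines its
curve \cite{St1}, so $x$ fixes $\beta$. Thus $x\in H\cap K=E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Let $\mathcal G=H*_{E'}K$ be the abstract amalgam, and let
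$\Phi\colon\mathcal G\to\M$ be the natural homomorphism. We regard
$a_1,a_2,a_3,a_4,v,v_1,v_2,w,\iota\in H$ and $b,t\in K$ as elements of
$\mathcal G$, and define in $\mathcal G$
\[
U_3=vb^{-1},\qquad U_1=v_1b^{-1},\qquad U_2=bv_2 .
\]
By Lemma \ref{ident}, $\Phi(U_i)=u_i$. We claim that (1)--(21) hold in
$\mathcal G$ with $U_i$ in place of $u_i$. Since $\Phi$ is injective on each
factor, it is enough to transform each relation, within $\mathcal G$, into a
relation among elements of a single factor.

Relations (1), (3), (5), (18), (20) and (21) involve only elements of $K$.
Relations (2), (4) and (6) involve only elements of $H$.

For $i\le3$ the element $b$ commutes with $a_i$ in $K$, so
$U_3a_iU_3^{-1}=va_iv$. Hence (7), (8) and (9) become relations in $H$. For the
same reason (15) and (16) follow from the definitions of $v_1$ and $v_2$.

Relation (11) says that $v^2=1$. The computation (\ref{ten}) is valid in
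$\mathcal G$, and turns (10) into $(b^{-1}x)^2=1$, where $x=a_4v$. By Lemma
\ref{ident}(iii), this is a relation in $K$.

The equality $v_1v=w$ holds in $H$, and $w$ commutes with $b$ in $K$. Therefore
$U_1^{-1}U_3=bv_1vb^{-1}=w$. Now (12) says that $w$ commutes with $a_4$, which is
a relation in $H$. In $\M$ the element $w$ commutes with $u_3$ and $b$, so it
commutes with $v$ in $H$. Hence $w$ commutes with $U_3$ in $\mathcal G$. As
$U_1=U_3w^{-1}$ and $w^2=1$, this gives (13) and (14).

Next, $U_3U_2U_1a_1a_2a_3=vv_2v_1a_1a_2a_3\,b^{-1}$. So (17) is equivalent to
$\iota=vv_2v_1a_1a_2a_3$, which is a relation in $H$. Finally, $t=b\iota$ in $K$
and $\iota$ is central in $H$, so
\[
tU_3t=b\iota\,vb^{-1}\,b\iota=bv=U_3^{-1},
\]
which is (19). The claim is proved.

By Theorem \ref{pres} we get a homomorphism $\Psi\colon\M\to\mathcal G$ with
$\Phi\Psi=\mathrm{id}$. Its image contains $a_1,a_2,a_3,b,t$, $v=U_3b$ and
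$w=U_1^{-1}U_3$, and these generate $\mathcal G$. So $\Psi$ is onto, and $\Phi$ is
an isomorphism.

Clearly $E'$ has infinite index in $K$. The curve $\beta$ meets every one-sided
curve, because its complement is orientable. Both components of
$F\setminus(\alpha_3\cup\alpha_4)$ contain one-sided curves, and $\beta$ is
disjoint from $\alpha_3$. Therefore $\beta$ cannot be made disjoint from
$\alpha_4$. Consequently no non-zero power of $a_4\in H$ fixes $\beta$ (see
\cite{St1}), and $E'$ has infinite index in $H$.

It remains to identify $H$. Let $\T$ be the Bass--Serre tree, with vertices $mH$
and $mK$ and edges $mE'$, for $m\in\M$. Since $\iota\in E'$ is central in $H$, it
fixes every edge $hE'$ with $h\in H$. The edges at the vertex $hK$ are $hb^nE'$,
for $n\in\Z$, and $\iota$ sends $hb^nE'$ to $hb^{-n}E'$. So the fixed subtree of
$\iota$ is the star of the vertex $H$. The centralizer of $\iota$ preserves this
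star, hence fixes its centre, and therefore equals $H$.
\end{proof}

From now on $X=H/E'$. This is a countably infinite set. For $x=hE'\in X$, the pair
of elements $hb^{\pm1}h^{-1}$ depends only on $x$; let $b_x$ be one of them.

\begin{cor}\label{semi}
We have $\M=R\rtimes H$, where $R$ is the free group with basis
$\{b_x\,|\,x\in X\}$. Moreover $hb_xh^{-1}=b_{hx}^{\pm1}$ for $h\in H$.
\end{cor}

\begin{proof}
By Theorem \ref{split} there is a retraction $\M\to H$ sending $b$ to $1$. Let $R$
be its kernel. The star of the vertex $H$ is a strict fundamental domain for the
action of $R$ on $\T$. The stabilizers in $R$ of its centre and of its edges are
trivial, and the stabilizer of the leaf $hK$ is $\gen{hbh^{-1}}$. So $R$ is the
free product of these cyclic groups \cite{Se}.
\end{proof}

\section{\label{s_qi}Quasi-isometries and lattices}
Choose a finite symmetric generating set $S$ of $H$, disjoint from $\gen{\iota}$.
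Let $Y$ be the graph with vertex set $\M/\gen{\iota}$, in which $m\gen{\iota}$ is
joined to $mk\gen{\iota}$ for every $k\in S\cup\{b,b^{-1}\}$. This is well defined
because $\iota$ commutes with $S$ and inverts $b$. The graph $Y$ is connected and
locally finite. The group $\M$ acts on it vertex-transitively with stabilizers of
order two, so $Y$ is quasi-isometric to $\M$. The action is faithful, because
$\iota$ is not central in $\M$.

Let $p(m\gen{\iota})=mH\in\T$. Put $Y_0=p^{-1}(H)=H/\gen{\iota}$. For $x=hE'\in X$
let $Y_x$ be the set of vertices $y$ such that the geodesic in $\T$ from $H$ to
$p(y)$ passes through $hK$. The sets $Y_0$ and $Y_x$, for $x\in X$, partition the
vertices of $Y$. For a subset $J\subseteq X$ define
\[
\varphi_J(y)=\begin{cases}\iota y&\text{if $y\in Y_x$ for some $x\in J$,}\\
y&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{flips}
The map $J\mapsto\varphi_J$ is a homomorphism from $\Z_2^X$ to $\mathrm{Aut}(Y)$.
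If $J\ne\emptyset$, then $\varphi_J$ is not at bounded distance from the identity.
\end{prop}

\begin{proof}
The element $\iota$ is central in $H$, so it fixes $Y_0$ pointwise. It fixes the
star of $H$ in $\T$, so it preserves each $Y_x$. Hence the maps $\varphi_J$ are
permutations of the vertices, and they compose according to symmetric difference
of subsets.

The images under $p$ of two adjacent vertices are at distance $0$ or $2$ in $\T$.
If $x\ne x'$, then $p(Y_x)$ and $p(Y_{x'})$ are at distance at least $4$. So each
edge of $Y$ has both ends in one of the sets $Y_0\cup Y_x$. On such a set
$\varphi_J$ agrees either with $\iota$ or with the identity. Thus $\varphi_J$ is
an automorphism.

Suppose that $x=hE'\in J$. For $n\ne0$ the vertex $hb^n\gen{\iota}$ lies in $Y_x$,
and $\varphi_J$ sends it to $hb^{-n}\gen{\iota}$. It is moved by the distance from
$\gen{\iota}$ to $b^{2n}\gen{\iota}$. These distances are unbounded, because the
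vertices $b^{2n}\gen{\iota}$ are distinct and $Y$ is locally finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flex}\,(a),(b)]
By Proposition \ref{flips}, $\Z_2^X$ embeds in $\QI(Y)\cong\QI(\M)$. Since there
are only continuum many maps from $\M$ to itself, (a) follows.

Let $G=\mathrm{Aut}(Y)$, with the topology of pointwise convergence. It is second
countable, totally disconnected and locally compact. Vertex stabilizers in $G$ are
compact and open, and $\M$ acts transitively with finite stabilizers. Hence $\M$
is a cocompact lattice in $G$.

Let $N$ be a compact normal subgroup of $G$. Its orbits in $Y$ are finite, and $G$
permutes them transitively, so they all have the same diameter. Thus every element
of $N$ is at bounded distance from the identity. By Proposition \ref{flips},
$\Z_2^X$ embeds in $G/N$. Being uncountable and second countable, $G/N$ is not
discrete.
\end{proof}

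\section{\label{s_oe}Orbit equivalence and von Neumann algebras}
For a countable group $B$ with a distinguished involution, which we also call
$\iota$, put
\[
\M_B=H*_{E\times\gen{\iota}}(E\times B).
\]
Theorem \ref{split} says that $\M=\M_D$. All actions in this section preserve a
probability measure, and null sets are neglected.

\begin{prop}\label{oe}
Let $A$ be a countably infinite amenable group and let $B=A\times\gen{\iota}$.
Then $\M_B$ is orbit equivalent to $\M$.
\end{prop}

\begin{proof}
We first construct free actions of $D$ and $B$ which have the same orbits and
agree on $\iota$. Take a free ergodic action of $D$ on a space $Z$, and a Borel
set $Z_0$ containing one point of each orbit of $\iota$. The orbit relation of
$D$, restricted to $Z_0$, is ergodic and hyperfinite. By the theorems of Dye
\cite{Dy} and Ornstein--Weiss \cite{OW}, it is the orbit relation of a free action
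of $A$ on $Z_0$. Extend this action to $Z$ by $a(\iota z)=\iota(az)$. This gives
the required action of $B$.

For $k\in B$ and $z\in Z$, let $d(k,z)$ be the unique element of $D$ such that
$kz=d(k,z)z$. Freeness of the two actions gives
\begin{equation}\label{cocycle}
d(kk',z)=d(k,k'z)\,d(k',z),\qquad d(\iota,z)=\iota,
\end{equation}
and shows that $k\mapsto d(k,z)$ is a bijection from $B$ to $D$. In particular
\begin{equation}\label{red}
k\notin\gen{\iota}\ \Longrightarrow\ d(k,z)\notin\gen{\iota}.
\end{equation}

Let $K=E\times D$ act on $Z$, with $E$ acting trivially. There is a free action of
$\M$ on a space $\Omega$, together with a $K$-equivariant measure preserving map
$q\colon\Omega\to Z$. For instance, take the product of the action co-induced from
$K$ with a Bernoulli action of $\M$. For $k\in B$ and $\omega\in\Omega$ set
\[
k*\omega=d(k,q(\omega))\,\omega .
\]
We have $q(k*\omega)=kq(\omega)$, so by (\ref{cocycle}) this is an action of $B$,
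in which $\iota$ acts as it does in $\M$. It preserves the measure, since each $k$
acts by a bijection which agrees piecewise with elements of $D$. It commutes with
$E$, since $q$ is $E$-invariant and $E$ commutes with $D$. Combining it with the
given action of $H$, we obtain an action of $\M_B$ on $\Omega$.

The groups $B$ and $D$ have the same orbits on $\Omega$, and therefore so do
$\M_B$ and $\M$. It remains to show that $\M_B$ acts freely. This is clear for the
elements of $H$. Any other element can be written as
\[
h_0k_1h_1\cdots k_nh_n,
\]
where $n\ge1$, $k_i\in B\setminus\gen{\iota}$, $h_i\in H$, and $h_i\notin E'$ for
$0<i<n$. By (\ref{red}), it acts at a given point as an element
$h_0d_1h_1\cdots d_nh_n$ of $\M$ with $d_i\in D\setminus\gen{\iota}$. By Theorem
\ref{split} and the normal form theorem for amalgams, such an element is
non-trivial. So it moves the point.
\end{proof}

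\begin{proof}[Proof of Theorem \ref{flex}\,(c)]
By a construction of P.~Hall \cite{Ha}, every countable abelian group occurs as
the centre of a two-generator central extension of $\Z\wr\Z$. Taking torsion-free
centres, we get a family $\mathcal A$ of continuum many pairwise non-isomorphic,
finitely generated, infinite, torsion-free solvable groups. For $A\in\mathcal A$
let $\Gamma_A=\M_{A\times\gen{\iota}}$. This group is finitely generated and
contains $A$. By Proposition \ref{oe} it is orbit equivalent to $\M$.

Fix $A$, and suppose that $\Gamma_{A'}$ is virtually isomorphic to $\Gamma_A$.
Since $A'$ is torsion-free, a finite index normal subgroup $A''$ of $A'$ embeds in
a group $\Delta/N$, where $\Delta$ has finite index in $\Gamma_A$ and $N$ is a
finite normal subgroup of $\Delta$. There are countably many such pairs
$(\Delta,N)$, and each $\Delta/N$ has countably many finitely generated subgroups.
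So there are countably many possibilities for $A''$ up to isomorphism.

An extension of a finite group by $A''$ is specified by finitely many
automorphisms and finitely many elements of $A''$. As $A''$ is finitely generated,
this leaves countably many possibilities for $A'$. Hence the groups $\Gamma_A$
fall into continuum many virtual isomorphism classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flex}\,(d)]
Let $B_n=\Z^n\rtimes\gen{\iota}$, where $\iota$ acts by inversion. Thus $B_1=D$.
The Fourier transform gives
\[
L(B_n)=L^\infty(\R^n/\Z^n)\rtimes\gen{\iota}.
\]
Inversion is an essentially free involution of the non-atomic probability space
$\R^n/\Z^n$, and any two such involutions are isomorphic. Hence there is a trace
preserving isomorphism $L(B_n)\cong L(D)$ which is the identity on
$L(\gen{\iota})$. Tensoring with $L(E)$, we get a trace preserving isomorphism
$L(E\times B_n)\cong L(K)$ which is the identity on $L(E')$.

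The von Neumann algebra of an amalgam is the tracial amalgamated free product of
the algebras of the factors. Therefore
\[
L(\M_{B_n})=L(H)*_{L(E')}L(E\times B_n)\cong L(H)*_{L(E')}L(K)=L(\M).
\]
The group $H$ is a retract of $\M$, so it is finitely presented. Hence so is
$\M_{B_n}$. Finally, $\M_{B_n}$ contains $\Z^n$. For large $n$ it is not virtually
isomorphic to $\M$, because the free abelian subgroups of $\M$ have bounded rank.
\end{proof}

\section{\label{s_braid}Embedding in a braid group}
We first describe $\iota$ geometrically. Choose a neighbourhood
$\R/\Z\times[-1,1]$ of $\beta$ in which $t(\theta,r)=(\theta,-r)$ and
$b(\theta,r)=(\theta+\frac{r+1}{2},r)$. On this annulus $tb$ is an involution
without fixed points, which rotates $\beta$ and exchanges its sides. Outside the
annulus $tb$ agrees with $t$. So $\iota$ is represented by an involution with
exactly four fixed points. The quotient orbifold $O$ is a projective plane with
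four cone points of order $2$, and $\beta$ projects to a one-sided curve $\mu$ in
$O$.

Let $\Sigma$ be the orientation double cover of $O$. It is a sphere with eight
cone points, and its covering involution $c$ reverses orientation. The preimage
$\gamma$ of $\mu$ is a $c$-invariant curve with four cone points on each side. We
treat the cone points as punctures when speaking of curves and isotopies in
$\Sigma$. Let $\M(\Sigma)$ be the group of orientation preserving mapping classes.

\begin{lemma}\label{lambda}
There is a homomorphism $\lambda\colon H\to\M(\Sigma)$ with kernel $\gen{\iota}$,
whose image commutes with $c$. Moreover $\lambda(h)$ fixes $\gamma$ if and only if
$h\in E'$.
\end{lemma}

\begin{proof}
Give $O$ a hyperbolic structure in which $\mu$ is a geodesic, and write
\[
F=\Hy/\pi,\qquad O=\Hy/\Gamma,\qquad \Sigma=\Hy/\Gamma^+ .
\]
By the Dehn--Nielsen--Baer theorem and its version for orbifolds \cite{MH}, we
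have $\M=\mathrm{Out}(\pi)$, and $\mathrm{Out}(\Gamma^+)$ is the group of all
mapping classes of $\Sigma$, including those which reverse orientation.

Let $\widetilde H$ be the preimage of $H$ in $\mathrm{Aut}(\pi)$. It acts
faithfully on the circle $\partial\Hy$. The preimage of $\gen{\iota}$ is $\Gamma$,
which is therefore normal in $\widetilde H$. Let $\widetilde H^+$ be the subgroup
preserving the orientation of the circle. Then
$\Gamma^+=\Gamma\cap\widetilde H^+$ and
\[
H/\gen{\iota}=\widetilde H/\Gamma=\widetilde H^+/\Gamma^+ .
\]
An element centralizing $\Gamma^+$ fixes the attracting points of all hyperbolic
elements of $\Gamma^+$, so it is trivial. Hence conjugation embeds
$\widetilde H/\Gamma^+$ in $\mathrm{Out}(\Gamma^+)$. Restricting to
$\widetilde H^+/\Gamma^+$ defines $\lambda$. The subgroup
$\Gamma/\Gamma^+=\gen{c}$ is normal of order two in $\widetilde H/\Gamma^+$, so it
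is central.

The geodesics $\beta$ and $\gamma$ have the same preimage in $\Hy$, namely the
preimage of $\mu$. Let $\Lambda$ be the set of pairs of endpoints of its
components. An element of $\widetilde H^+$ preserves $\Lambda$ if and only if its
class in $\M$ fixes $\beta$, and also if and only if its class in $\M(\Sigma)$
fixes $\gamma$. Since $H\cap K=E'$, the last assertion follows.
\end{proof}

For $x=hE'\in X$ put $\gamma_x=\lambda(h)\gamma$, and let $T_x$ be the right Dehn
twist about $\gamma_x$. By Lemma \ref{lambda} these curves are distinct and
$c$-invariant. Each of them has four punctures on either side, so any two of them
cross, that is, they cannot be made disjoint.

We recall annular projections from \cite[Section 2.4]{MM}. Let $\delta$ be a curve
in $\Sigma$, and consider the compactified annular cover corresponding to
$\delta$. Among the lifts of a curve $y$ crossing $\delta$ there are arcs joining
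the two boundary circles; we call them the arcs of $y$. Their interiors are
pairwise disjoint. Orient all arcs from one boundary circle to the other. Their
algebraic intersection numbers satisfy
\begin{equation}\label{add}
|a\cdot a''-a\cdot a'-a'\cdot a''|\le1 .
\end{equation}
For curves $y,z$ crossing $\delta$, let $d_\delta(y,z)$ be the maximum of
$|a\cdot a'|$, where $a$ is an arc of $y$ and $a'$ is an arc of $z$. This differs
from the usual projection distance by a bounded amount. It satisfies the triangle
inequality up to an additive error $1$, and it vanishes if $y$ and $z$ do not
cross.

There is a constant $C\ge1$ with the following two properties. First, if $T$ is a
twist about $\delta$ and $z$ crosses $\delta$, then
\begin{equation}\label{twist}
d_\delta(z,T^nz)\ge|n|-C .
\end{equation}
Second, by Behrstock's inequality \cite{Be}, if $\delta,\delta',z$ cross pairwise,
then
\begin{equation}\label{behr}
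\min\{d_\delta(\delta',z),\,d_{\delta'}(\delta,z)\}\le C .
\end{equation}

\begin{lemma}\label{real}
If $\delta,y,z$ are $c$-invariant curves, and $y,z$ cross $\delta$, then
$d_\delta(y,z)\le1$.
\end{lemma}

\begin{proof}
The involution $c$ lifts to an orientation reversing homeomorphism $\tilde c$ of
the annulus, which permutes the arcs of $y$ and the arcs of $z$. If $a$ is an arc
of $y$ and $a'$ is an arc of $z$, then
\[
a\cdot\tilde ca=0,\qquad \tilde ca\cdot\tilde ca'=-a\cdot a',\qquad
\tilde ca'\cdot a'=0 .
\]
Applying (\ref{add}) twice gives $2|a\cdot a'|\le2$.
\end{proof}

\begin{lemma}\label{ping}
Let $f=T_{x_k}^{n_k}\cdots T_{x_1}^{n_1}$, where $k\ge1$, $x_j\ne x_{j+1}$ and
$|n_j|\ge3C+4$ for all $j$. Then $f$ does not commute with $c$.
\end{lemma}

\begin{proof}
Write $\delta_j=\gamma_{x_j}$. Choose $z_0=\gamma_x$ with $x\ne x_1$, and put
$z_j=T_{x_j}^{n_j}z_{j-1}$. We prove the following two statements by induction on
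$j$.
\begin{itemize}
\item[$(A_j)$] $z_{j-1}$ crosses $\delta_j$, and $d_{\delta_j}(z_{j-1},y_0)\le C$
for some $c$-invariant curve $y_0$ crossing $\delta_j$.
\item[$(B_j)$] $z_j$ crosses $\delta_j$, and $d_{\delta_j}(z_j,y)>C$ for every
$c$-invariant curve $y$ crossing $\delta_j$.
\end{itemize}
Statement $(A_1)$ holds with $y_0=z_0$.

Assume $(A_j)$, and let $y$ be as in $(B_j)$. Lemma \ref{real} gives
$d_{\delta_j}(z_{j-1},y)\le C+2$. Together with (\ref{twist}) this yields
\[
d_{\delta_j}(z_j,y)\ge(|n_j|-C)-(C+2)-1>C,
\]
so $(B_j)$ holds.

Assume $(B_j)$, with $j<k$, and take $y=\delta_{j+1}$. Since
$d_{\delta_j}(z_j,\delta_{j+1})>0$, the curve $z_j$ crosses $\delta_{j+1}$. By
(\ref{behr}), $d_{\delta_{j+1}}(z_j,\delta_j)\le C$. So $(A_{j+1})$ holds with
$y_0=\delta_j$.

By $(B_k)$ the curve $z_k=f(z_0)$ is not $c$-invariant, for otherwise we could
take $y=z_k$. But $z_0$ is $c$-invariant, so $f$ does not commute with $c$.
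\end{proof}

\begin{proof}[Proof of Theorem \ref{braid}]
Choose a finite quotient of $\M$ in which $\iota$ and $b^2$ are non-trivial, and
let $H_1$ be the intersection of its kernel with $H$. Then $\iota\notin H_1$, and
no element of $H_1$ conjugates any $b_x$ to its inverse. So we can choose the
basis in Corollary \ref{semi} in such a way that $hb_xh^{-1}=b_{hx}$ for all
$h\in H_1$ and $x\in X$. The subgroup $\M_1=R\rtimes H_1$ has finite index in
$\M$.

Fix an integer $n\ge3C+4$. Since $\lambda(h)$ preserves orientation,
$\lambda(h)T_x\lambda(h)^{-1}=T_{hx}$. Hence there is a homomorphism
\[
\rho\colon\M_1\to\M(\Sigma),\qquad \rho(b_x)=T_x^n,\qquad \rho(h)=\lambda(h).
\]
Suppose that $\rho(rh)=1$, where $r\in R$ and $h\in H_1$. Then
$\rho(r)=\lambda(h)^{-1}$ commutes with $c$, so $r=1$ by Lemma \ref{ping}. It
follows that $h\in\gen{\iota}\cap H_1$, that is $h=1$. Thus $\rho$ is injective.

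A finite index subgroup of $\M_1$ is mapped into the pure mapping class group of
the sphere with eight punctures, which is isomorphic to a direct factor of $P_7$
\cite[Chapter 9]{FM}. Finally, pure braid groups are residually torsion-free
nilpotent \cite{FR}, hence bi-orderable, and both properties pass to subgroups.
\end{proof}

\end{document}
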